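\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\En}{\mathscr{E}}
\newcommand{\N}{\mathcal{N}_\beta}
\newcommand{\const}{\mathrm{const}}

\title{Nonlinear noise excitation on LCA groups\\
via the intermediate value theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve the stochastic heat equation
$\partial_tu=\mathscr{L}u+\lambda\sigma(u)\xi$ on a locally compact
Abelian group $G$, where $|\sigma|$ grows linearly. A theorem of
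Khoshnevisan and Kim says that, as $\lambda\to\infty$, the energy of $u$
grows like $\exp\{\const\cdot\lambda^2\}$ if $G$ is discrete, and at least
like $\exp\{\const\cdot\lambda^4\}$ if $G$ is connected and nontrivial.

We give a short, self-contained proof that uses neither the structure
theory of groups nor a series expansion of the energy. Connectedness enters
through one application of the intermediate value theorem, and the
$\lambda^4$ bound follows for every $G$ that is not totally disconnected.
\end{abstract}

\section{An informal introduction}

This paper is about the equation
\begin{equation}\tag{SHE}\label{SHE}
  \frac{\partial}{\partial t}u=\mathscr{L}u+\lambda\sigma(u)\xi
\end{equation}
on a locally compact Hausdorff Abelian (LCA) group $G$. The operator
$\mathscr{L}$ generates a L\'evy process on $G$, the function $\sigma$ is
Lipschitz, $\xi$ is space--time white noise, and $\lambda>0$ measures the
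strength of that noise. Khoshnevisan and Kim \cite{KK} discovered that the
growth of $\E\|u_t\|_{L^2(G)}^2$ in $\lambda$ reflects the topology of $G$.
Its logarithm has order $\lambda^2$ on discrete groups, and order at least
$\lambda^4$ on nontrivial connected ones.

Their proof for connected groups has several stages. Two structure theorems,
one for compact groups and one for noncompact groups, split off a circle or a
line. An invariance theorem transports \eqref{SHE} along the resulting
isomorphism, and a projection inequality compares the group with its
one-dimensional factor. Finally, the energy is bounded below by an infinite
series, whose growth is estimated separately.

Related work has dealt with Euclidean domains. The equation on an interval
was studied by Khoshnevisan and Kim \cite{KK2} and by Foondun and Joseph
\cite{FJ}; the latter handle the renewal inequality with kernel $s^{-1/2}$
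by iterating it once and applying Gronwall's lemma. Liu, Tian and Foondun
\cite{LTF} treat other power kernels by means of Mittag-Leffler functions;
see also Foondun, Liu and Omaba \cite{FLO}. These papers start from estimates
for specific heat kernels. We know of no proof of the theorem for groups other
than the original one.

The proof below has two main steps, both of which concern
$k(s):=\|p_s\|_{L^2(G)}^2$, where $p$ is the transition density of the L\'evy
process.
\begin{itemize}
\item If $G$ has a connected subset with more than one point, then
$k(s)\ge\const\cdot s^{-1/2}$ for small $s$ (Proposition~\ref{pr:kernel}).
One argument covers all such groups. It replaces the structure theorems, the
invariance theorem and the projections.
\item If $k(s)\ge\const\cdot s^{-\gamma}$ for small $s$, then a lower bound
for the energy doubles over each time interval of length
$\const\cdot\lambda^{-2/(1-\gamma)}$ (Proposition~\ref{pr:lower}). This
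replaces the series and its asymptotics.
\end{itemize}
We also construct the solution, so that no result of \cite{KK} is assumed.

Several ingredients are borrowed. The energy identity \eqref{eq:energy} and
the stable examples are those of \cite{KK}, and the weighted norms go back to
Foondun and Khoshnevisan \cite{FK}. The doubling step keeps only short time
increments, as is done term by term in \cite[Section~13]{KK}.
Lemma~\ref{lem:sub} is classical, and packing disjoint translates is a
standard way to bound volume growth from below. What appears to be new is the
use of the intermediate value theorem to produce those translates, and the
resulting direct route to the theorem.

\begin{remark}
Here is the reason for the exponent $4$, in words. The number $k(s)$ is
roughly the Haar measure of the set of frequencies that the heat flow has not
yet damped at time $s$. A product of about $n$ frequencies from a fixed compact
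set survives for a time of order at least $n^{-2}$. Connectedness forces such
products to fill a set of measure at least $\const\cdot n$. Hence
$k(s)\gtrsim s^{-1/2}$. The energy doubles in time $h$ once
$\lambda^2hk(h)$ exceeds a constant, and so $h\approx\lambda^{-4}$ is enough.
\end{remark}

\section{Main results}

We write $G$ multiplicatively, with identity $e_G$, Haar measure $m_G$ and
dual group $G^*$. Let $H$ be the real Hilbert space $L^2(G)$, with norm
$\|\cdot\|$. Let $X$ be a L\'evy process on $G$ with generator $\mathscr{L}$,
semigroup $(P_tf)(x):=\E f(xX_t)$ and characteristic exponent $\Psi$, and put
$\psi:=\operatorname{Re}\Psi$. The noise $\xi$ has control measure
$\dd t\times m_G$, the initial value $u_0\in H$ is nonrandom, and $L>0$ is a
Lipschitz constant for $\sigma\colon\R\to\R$.

We keep the two standing assumptions of \cite{KK}. The first is the condition
of Dalang \cite{Dalang},
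\begin{equation}\tag{D}\label{D}
  \Upsilon(\beta):=\int_{G^*}\frac{m_{G^*}(\dd\chi)}{\beta+2\psi(\chi)}<\infty
  \qquad(\beta>0).
\end{equation}
The second is that $G$ is compact or $\sigma(0)=0$. Thus the constant function
$\sigma(0)$ belongs to $H$. We denote its norm by $a$, so that
\begin{equation}\label{eq:sigma}
  \|\sigma(f)-\sigma(g)\|\le L\|f-g\|,\qquad
  \|\sigma(f)\|\le a+L\|f\|\qquad(f,g\in H).
\end{equation}

A \emph{mild solution} of \eqref{SHE} is a predictable $H$-valued process $u$
such that $\E\|u_t\|^2\le c_1\e^{c_2t}$ for some constants $c_1,c_2$, and
\begin{equation}\label{eq:mild}
  u_t=P_tu_0+\lambda\,(p\circledast\sigma(u))_t
  \qquad\text{a.s., for each }t\ge0.
\end{equation}
The stochastic convolution $\circledast$ is recalled in
Section~\ref{sec:conv}. The \emph{energy} of $u$ is
$\En_t(\lambda):=(\E\|u_t\|^2)^{1/2}$.

\begin{theorem}\label{th:exist}
Equation \eqref{SHE} has a mild solution, unique up to modification. If
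$\beta>0$ satisfies $\lambda^2L^2\Upsilon(2\beta)\le\frac14$, then
\begin{equation}\label{eq:upper}
  \En_t(\lambda)\le\bigl(2\|u_0\|+a/L\bigr)\e^{\beta t}\qquad(t\ge0).
\end{equation}
\end{theorem}

The lower and upper \emph{excitation indices} are
\[
  \underline{\mathfrak e}(t):=\liminf_{\lambda\to\infty}
  \frac{\log\log\En_t(\lambda)}{\log\lambda},\qquad
  \overline{\mathfrak e}(t):=\limsup_{\lambda\to\infty}
  \frac{\log\log\En_t(\lambda)}{\log\lambda},
\]
where $\log\log x$ is read as $0$ for $x\le\e$. If both equal one number for
all $t>0$, then that number is called $\mathfrak e$.

When $u_0=0$ and $\sigma(0)=0$, the solution vanishes identically. We exclude
this trivial case from now on. The lower bounds use the condition
\begin{equation}\label{eq:ell}
  \ell_\sigma:=\inf_{z\ne0}|\sigma(z)/z|>0.
\end{equation}
The next three statements contain Theorems 2.5, 2.6 and 2.8 of \cite{KK},
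which together form the main result of that paper.

\begin{theorem}[Discrete case]\label{th:discrete}
Let $G$ be discrete. Then $\overline{\mathfrak e}(t)\le2$ for every $t>0$,
and under \eqref{eq:ell} we have $\mathfrak e=2$.
\end{theorem}

\begin{theorem}[Connected case]\label{th:connected}
Assume \eqref{eq:ell}, and let $G$ have a connected subset with more than one
point. Then for every $t>0$,
\[
  \liminf_{\lambda\to\infty}\lambda^{-4}\log\En_t(\lambda)>0,
  \qquad\text{and hence}\qquad\underline{\mathfrak e}(t)\ge4.
\]
\end{theorem}

\begin{theorem}[Attainable indices]\label{th:examples}
Given $\theta\ge4$, let $G=\R$ and $\mathscr{L}=-(-\Delta)^{\alpha/2}$ with
$\alpha=\theta/(\theta-2)$. Then \eqref{D} holds, and under \eqref{eq:ell} we
have $\mathfrak e=\theta$.
\end{theorem}

\begin{remark}
In \cite[Theorem~2.6]{KK}, the group is connected and is either noncompact,
or compact, metrizable and nontrivial. Theorem~\ref{th:connected} includes
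both cases, as well as the extension in \cite[Remark~2.7]{KK}. The structure
theorem quoted there for the compact case requires local connectedness, so
that argument, as written, omits solenoids such as the dual of the discrete
group $\mathbf{Q}$. The present proof covers them.
\end{remark}

\section{L\'evy processes on LCA groups}

The Fourier transform of a finite Radon measure $\mu$ on $G$ is
$\hat\mu(\chi):=\int\chi\,\dd\mu$, and similarly for functions. We normalize
$m_{G^*}$ so that Plancherel's identity $\|f\|=\|\hat f\|_{L^2(G^*)}$ holds.
Apart from that identity, we need the following facts from Rudin
\cite[Chapter~1]{Rudin}.
\begin{itemize}
\item Characters separate the points of $G$, and $(x,\chi)\mapsto\chi(x)$ is
continuous on $G\times G^*$.
\item The dual of a discrete group is compact.
\item If $\hat\mu$ is integrable, then $\mu$ has a bounded continuous density.
\end{itemize}

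The laws of the variables $X_t$ form a convolution semigroup of Radon
probability measures. Its exponent is the continuous function $\Psi$ for which
$\E\chi(X_t)=\e^{-t\Psi(\chi)}$; see Berg and Forst \cite[\S8]{BF}. In
particular, $\psi\ge0$.

Let $t>0$. The function $\e^{-t\psi}\le(1+t\psi)^{-1}$ is integrable by
\eqref{D}. So $X_t$ has a bounded density $p_t$, which therefore lies in $H$.
The theorems of Plancherel and Tonelli give
\begin{equation}\label{eq:k}
  k(t):=\|p_t\|^2=\int_{G^*}\e^{-2t\psi}\,\dd m_{G^*},\qquad
  \int_0^\infty\e^{-\beta t}k(t)\,\dd t=\Upsilon(\beta).
\end{equation}
The operator $P_t$ has Fourier multiplier $\exp(-t\overline\Psi)$, and so
\begin{equation}\label{eq:P}
  \|P_tu_0\|^2=\int_{G^*}\e^{-2t\psi}|\hat u_0|^2\,\dd m_{G^*}.
\end{equation}
Both $k(t)$ and $\|P_tu_0\|$ are thus nonincreasing in $t$. The first is
positive, and so is the second unless $u_0=0$. Dominated convergence on $G^*$
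shows that $t\mapsto p_t$ and $t\mapsto P_tu_0$ are continuous maps from
$(0,\infty)$ to $H$.

The following is a well-known property of negative definite functions
\cite[\S7]{BF}.

\begin{lemma}\label{lem:sub}
For all $\chi,\eta\in G^*$, we have
$\sqrt{\psi(\chi\eta)}\le\sqrt{\psi(\chi)}+\sqrt{\psi(\eta)}$.
\end{lemma}

\begin{proof}
As $s\downarrow0$,
\[
  \E|1-\chi(X_s)|^2=2-2\operatorname{Re}\e^{-s\Psi(\chi)}=2s\psi(\chi)+o(s).
\]
Evaluate the inequality $|1-\chi\eta|\le|1-\chi|+|1-\eta|$ at $X_s$, take
$L^2(\mathrm{P})$-norms, divide by $\sqrt{2s}$, and let $s\downarrow0$.
\end{proof}

\section{Stochastic convolutions}\label{sec:conv}

We use the ordinary It\^o integral in Hilbert space; see Da Prato and Zabczyk
\cite[Chapter~4]{DZ}, or Dalang and Quer-Sardanyons \cite{DQ}. Let
$\{\mathscr{F}_t\}$ be the augmented filtration of $\xi$. Suppose that $\Phi$
is a predictable process with values in $L^2(G\times G)=H\otimes H$, the space
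of Hilbert--Schmidt kernels.\footnote{The space $H$ need not be separable. As
usual, measurable maps into a Hilbert space are required to have separable
range. Then $\Phi$ takes its values in $H_0\otimes H_0$ for a separable closed
subspace $H_0$ of $H$, and the separable theory applies.} Whenever the right
side of \eqref{eq:ito} is finite, the integral
$I(\Phi)=\int\Phi_s(\cdot\,,y)\,\xi(\dd s\,\dd y)$ is a centered $H$-valued
random variable, linear in $\Phi$, and
\begin{equation}\label{eq:ito}
  \E\|I(\Phi)\|^2=\int_0^\infty\E\|\Phi_s\|_{L^2(G\times G)}^2\,\dd s.
\end{equation}
It is $\mathscr{F}_t$-measurable if $\Phi_s=0$ for $s>t$.

Put $p_r:=0$ for $r\le0$. For a predictable $H$-valued process $Z$ such that
$\E\|Z_s\|^2$ is locally bounded, let
\[
  (p\circledast Z)_t:=I(\Phi^t),\qquad\text{where}\qquad
  \Phi^t_s(x,y):=p_{t-s}(yx^{-1})Z_s(y).
\]

\begin{lemma}\label{lem:conv}
The process $p\circledast Z$ is well defined, has a predictable modification,
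and satisfies
\begin{equation}\label{eq:iso}
  \E\|(p\circledast Z)_t\|^2=\int_0^tk(t-s)\,\E\|Z_s\|^2\,\dd s.
\end{equation}
\end{lemma}

\begin{proof}
For $f,g\in H$, the kernel $f(yx^{-1})g(y)$ has norm $\|f\|\,\|g\|$ in
$L^2(G\times G)$, as one sees by integrating first in $x$. In particular, it
depends continuously on $(f,g)$. So $\Phi^t$ is predictable, and
\eqref{eq:ito} becomes \eqref{eq:iso}, which is finite by \eqref{eq:k}.
Likewise, for $t,t'\le T$,
\[
  \E\|(p\circledast Z)_t-(p\circledast Z)_{t'}\|^2
  \le\sup_{s\le T}\E\|Z_s\|^2\cdot\int_0^T\|p_{t-s}-p_{t'-s}\|^2\,\dd s.
\]
This tends to $0$ as $t'\to t$, because translation is continuous in
$L^2(\R;H)$. Thus $p\circledast Z$ is adapted and mean-square continuous. Its
left-endpoint step approximations are predictable, and along sufficiently fine
grids they converge to it a.s.\ at each time. Their limit, set to $0$ where it
does not exist, is the required modification.
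\end{proof}

On simple random fields, $p\circledast Z$ is the integral of Walsh
\cite{Walsh}. By \eqref{eq:iso}, it therefore agrees with the convolution of
\cite{KK}, which is obtained from that case by continuity.

\section{Proof of Theorem \ref{th:exist}}

Fix $\beta$ with $\lambda^2L^2\Upsilon(2\beta)\le\frac14$. Every large $\beta$
qualifies, since $\Upsilon(2\beta)\to0$ by dominated convergence. The
predictable $H$-valued processes with
\[
  \N(Z):=\sup_{t\ge0}\e^{-\beta t}\bigl(\E\|Z_t\|^2\bigr)^{1/2}<\infty
\]
form a Banach space, once modifications are identified. By \eqref{eq:iso} and
\eqref{eq:k},
\[
  \lambda\,\N(p\circledast Z)\le\lambda\sqrt{\Upsilon(2\beta)}\;\N(Z)
  \le\frac{\N(Z)}{2L}.
\]
In view of \eqref{eq:sigma}, the map
$(\mathcal{T}Z)_t:=P_tu_0+\lambda(p\circledast\sigma(Z))_t$ satisfies
\[
  \N(\mathcal{T}Z)\le\|u_0\|+\frac{a}{2L}+\frac12\,\N(Z),\qquad
  \N(\mathcal{T}Z-\mathcal{T}Z')\le\frac12\,\N(Z-Z').
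\]
So $\mathcal{T}$ has exactly one fixed point $u$ in this space. The first
inequality gives $\N(u)\le2\|u_0\|+a/L$, which is \eqref{eq:upper}. Any two
mild solutions have finite norm for a common large $\beta$, and hence they
coincide.\qed

\section{Connectedness and the heat kernel}

This section contains our only use of connectedness. The idea is to find a
point $x\in G$ at which all characters in a given compact set $V$ are close to
$1$, without all being equal to $1$. Evaluation at $x$ then tells many
translates of $V$ apart.

\begin{proposition}\label{pr:kernel}
If $G$ has a connected subset with more than one point, then there is $c>0$
such that $k(s)\ge cs^{-1/2}$ for all sufficiently small $s>0$.
\end{proposition}

\begin{proof}
After a translation, the connected set contains $e_G$ and a point $y\ne e_G$.
Choose a character whose value at $y$ is not $1$, and let $V\subset G^*$ be a
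compact neighborhood of it. Then $m_{G^*}(V)>0$ and $M:=\max_V\psi<\infty$.
With arguments taken in $(-\pi,\pi]$, define
\[
  \rho(x):=\max_{\eta\in V}|\arg\eta(x)|\qquad(x\in G).
\]
This is the maximum of a jointly continuous function over a compact set, so it
is continuous. Also, $\rho(e_G)=0<\rho(y)$.

Let $n\ge1/\rho(y)$ be an integer. By the intermediate value theorem, there is
a point $x$ with $\rho(x)=1/n$. Let $\chi\in V$ attain the maximum at $x$.
Replacing $x$ by $x^{-1}$ if necessary, we have $\chi(x)=\e^{i/n}$. Evaluation
at $x$ then maps the translate $\chi^{3j}V$ into the arc
\[
  \bigl\{\e^{ir/n}:\ 3j-1\le r\le3j+1\bigr\}.
\]
Since $3<2\pi$, these arcs are disjoint for $j=0,\dots,n-1$. Therefore the $n$
sets $V,\chi^3V,\dots,\chi^{3(n-1)}V$ are disjoint.

Each of these sets has measure $m_{G^*}(V)$. Each consists of products of at
most $3n$ elements of $V$, so $\psi\le9Mn^2$ on it, by Lemma~\ref{lem:sub}.
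Now \eqref{eq:k} gives
\[
  k(s)\ge n\,m_{G^*}(V)\exp(-18Mn^2s)\qquad(s>0).
\]
For $s\le\min\{1,\rho(y)^2\}$, take $n=\lceil s^{-1/2}\rceil$. Then
$n^2s\le4$, and the claim follows with $c=m_{G^*}(V)\,\e^{-72M}$.
\end{proof}

\section{An abstract lower bound}

Stochastic convolutions are centered and $P_tu_0$ is nonrandom. Hence
\eqref{eq:mild} and \eqref{eq:iso} yield the energy identity
\begin{equation}\label{eq:energy}
  \En_s(\lambda)^2=\|P_su_0\|^2+\lambda^2\int_0^sk(s-r)F(r)\,\dd r,
  \qquad F(r):=\E\|\sigma(u_r)\|^2.
\end{equation}
It converts lower bounds on $k$ into lower bounds on the energy.

\begin{proposition}\label{pr:lower}
Assume \eqref{eq:ell}. Let $c>0$ and $0\le\gamma<1$, and suppose that
$k(s)\ge cs^{-\gamma}$ for all sufficiently small $s>0$. Then
\[
  \liminf_{\lambda\to\infty}\lambda^{-2/(1-\gamma)}\log\En_t(\lambda)>0
  \qquad\text{for every }t>0.
\]
\end{proposition}

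\begin{proof}
Fix $t>0$, and note that $F(s)\ge\ell_\sigma^2\,\En_s(\lambda)^2$ for all $s$.

First, $F\ge\delta$ on $[0,t]$ for some $\delta>0$ that does not depend on
$\lambda$. If $u_0\ne0$, then $\delta=\ell_\sigma^2\|P_tu_0\|^2$ will do, by
\eqref{eq:energy} and \eqref{eq:P}. Otherwise $\sigma(0)\ne0$ and $G$ is
compact. In that case continuity and \eqref{eq:ell} give $\inf\sigma^2>0$, and
we take $\delta=m_G(G)\inf\sigma^2$.

Next, define $h>0$ by $c\,\ell_\sigma^2\lambda^2h^{1-\gamma}=2$. When
$\lambda$ is large, $h$ is so small that $h\le t$ and $k\ge ch^{-\gamma}$ on
$(0,h]$. Keeping only $r\ge s-h$ in \eqref{eq:energy}, we obtain
\[
  F(s)\ge c\,\ell_\sigma^2\lambda^2h^{-\gamma}\int_{s-h}^sF(r)\,\dd r
  \ge2\inf_{[s-h,s]}F\qquad(h\le s\le t).
\]
By induction, $F\ge2^n\delta$ on $[nh,t]$ for every integer $0\le n\le t/h$.
Together with \eqref{eq:sigma}, this shows that
\[
  \bigl(a+L\,\En_t(\lambda)\bigr)^2\ge F(t)\ge2^{\lfloor t/h\rfloor}\delta.
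\]
The proposition follows, because
$1/h=(c\,\ell_\sigma^2\lambda^2/2)^{1/(1-\gamma)}$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{th:discrete}]
The dual group is compact, so its measure is finite, and
$\Upsilon(2\beta)\le m_{G^*}(G^*)/(2\beta)$. Thus \eqref{eq:upper} holds with
$\beta=2m_{G^*}(G^*)L^2\lambda^2$, and $\overline{\mathfrak e}(t)\le2$. On the
other hand, $k(s)\ge k(1)>0$ for $s\le1$. Under \eqref{eq:ell},
Proposition~\ref{pr:lower} with $\gamma=0$ gives
$\underline{\mathfrak e}(t)\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:connected}]
By Proposition~\ref{pr:kernel}, we may apply Proposition~\ref{pr:lower} with
$\gamma=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:examples}]
Here $\alpha\in(1,2]$ and $1-1/\alpha=2/\theta$, and $X$ is the symmetric
stable process with $\Psi(z)=|z|^\alpha$. A change of variables in
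\eqref{eq:k} gives
\[
  k(s)=\const\cdot s^{-1/\alpha},\qquad
  \Upsilon(\beta)=\const\cdot\beta^{-2/\theta},
\]
with positive and finite constants. So \eqref{D} holds, and \eqref{eq:upper}
applies with $\beta=\const\cdot\lambda^\theta$. This proves
$\overline{\mathfrak e}(t)\le\theta$. Proposition~\ref{pr:lower} with
$\gamma=1/\alpha$ gives $\underline{\mathfrak e}(t)\ge\theta$.
\end{proof}

\end{document}
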